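\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A direct proof of the Gauss-Green formulas beyond $BV$]
{A direct proof of the Gauss-Green formulas \\ for pairings beyond $BV$}
\author{Claude}
\date{Autonomous unpublished manuscript}

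\begin{abstract}
The integration by parts formula of Comi, De Cicco and Scilla, for measure
fields with divergence measure and for functions and sets outside $BV$, is
derived directly from the definition of the $\lambda$-pairing. The
representative of the characteristic function of the set, once cut off near
the boundary, is itself a smooth test function. The formula then follows by
adding two equations and applying dominated convergence once, under the
original hypotheses and with no auxiliary result on divergence-measure fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Gauss-Green formula for a nonsmooth field $\A$ and a nonsmooth function $u$
needs a substitute for the product $\A\cdot\nabla u$. For bounded fields and
$BV$ functions this is the \emph{pairing} of Anzellotti \cite{Anz} and Chen
and Frid \cite{ChenFrid}. In \cite{CDS}, Comi, De Cicco and Scilla defined
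pairings $(\A,Du)_\lambda$ for a vector measure $\A$ with divergence measure
and a Borel function $u$. Their main result is an integration by parts formula
on sets which may have infinite perimeter. The purpose of this note is to give
a shorter proof of it.

\medskip
\noindent
\emph{Earlier proofs of Gauss-Green formulas for pairings.}
For bounded fields and sets of finite perimeter, Comi and Payne
\cite{ComiPayne}, who credit ideas of Vol'pert, obtain the Gauss-Green formula
from a Leibniz rule and from the fact that a compactly supported field has
total divergence zero. The same scheme works in metric measure spaces
\cite[Section 6]{BCM}. Formulas involving a $BV$ function $u$ are proved in
\cite{CD} and, for the $\lambda$-pairings introduced there, in \cite{CDM}.
Leibniz rules are also the starting point in the recent nonlinear theory
\cite[Section 7]{CDM26}. For unbounded or measure fields and rough sets, the
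normal trace is a distribution supported on the topological boundary; see
\cite{Silhavy}, \cite[Section 4]{CCT}, \cite[Section 2]{CIT} and \cite{Irving}.

The only proof we know of the theorem considered here is the original one,
which combines these two lines of work. It rests on the following statements,
numbered as in the revised version of \cite{CDS}.
\begin{enumerate}[(a)]
\item A Leibniz rule between measures (Proposition 3.5), applied first to
$u^\lambda\A$ and then to the product of this field with a representative of
$\chi_E$.
\item The vanishing of the total divergence of a compactly supported field
(Lemma 2.4), which uses the inclusion of the support of the divergence in that
of the field.
\item The fact that the pairing with $\chi_E$ is supported in the boundary
$\partial^-E$ (Proposition 7.2). For this, the pairing is rewritten as an
integral against $\Div(\varphi\A)$ by the product rule of \cite{ChenFrid2}
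(Lemma 3.2), a neighborhood of $\supp(\varphi)$ is split into an interior and
an exterior part, and (b) is applied again.
\end{enumerate}

\medskip
\noindent
\emph{Description of the result and of the proof.}
With the notation recalled in Section \ref{s:prelim}, the main theorem of
\cite{CDS} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{CDS}}]\label{thm:intro}
Consider $\A\in\DM_{\rm loc}(\Omega)$, a Borel function
$\lambda\colon\Omega\to[0,1]$, a function $u\in BV^{\A,\lambda}(\Omega)$ and a
Borel set $E\subset\Omega$. The formula
\begin{equation}\label{eq:interior}
\int_{E^1}u^\lambda\,d\Div\A+\int_{E^1}d(\A,Du)_\lambda
=-\int_{\partial^-E}d(u^\lambda\A,D\chi_E)_0
\end{equation}
holds whenever $\chi_E\in BV^{u^\lambda\A,0}(\Omega)$ and
$\supp(\chi_E^-u^\lambda|\A|)\Subset\Omega$. The formula
\begin{equation}\label{eq:exterior}
\int_{E^1\cup\partial^*E}u^\lambda\,d\Div\A
+\int_{E^1\cup\partial^*E}d(\A,Du)_\lambda
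=-\int_{\partial^-E}d(u^\lambda\A,D\chi_E)_1
\end{equation}
holds whenever $\chi_E\in BV^{u^\lambda\A,1}(\Omega)$ and
$\supp(\chi_E^+u^\lambda|\A|)\Subset\Omega$.
\end{theorem}

We prove it in its most general form, \cite[Theorem 8.6]{CDS}, in which the
representatives of $u$ and $\chi_E$ are selected by two independent Borel
functions (Theorem \ref{thm:main}).

The statement involves two pairings, and each is defined by an equation for
test functions. Any representative $w=\chi_E^\lambda$ is locally constant
outside $\partial^-E$. Hence, if $\psi$ is a cut-off function supported away
from $\partial^-E$, then $w\psi$ is smooth and can be inserted in the first
equation. We insert $\eta-\psi$ in the second one, where $\eta$ is a cut-off
function for $\Omega$. In the sum of the two equations the terms with
$\nabla\psi$ cancel, and what is left converges to the desired formula.

This one computation replaces the chain (a)--(c). It never forms the
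divergence of $w u^\lambda\A$ or of $\varphi\A$, and it treats the interior
and the exterior of $E$ together. Statements (b) and (c) come out as special
cases (Remark \ref{rem:byproducts}).

The individual ingredients are not new. Testing with a function equal to $1$
near the support of a field is the idea behind (b), see also
\cite[Lemma 3.1]{ComiPayne}. The local constancy of $\chi_E$ away from the
boundary underlies (c) and its predecessors, such as \cite[Section 4]{CCT}.
Our contribution is only the choice of the two test functions, which merges
these steps.

\medskip
\noindent
\emph{Outline of the paper.}
Section \ref{s:prelim} collects the definitions and the two properties of
$\chi_E^\lambda$ that we need. Section \ref{s:GG} contains the proof, followed
by some consequences and an example.

\section{Notation and preliminary results}\label{s:prelim}

Throughout, $\Omega\subset\R^N$ is open, $N\ge1$, and
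$\lambda\colon\Omega\to[0,1]$ is a Borel function. The definitions are those
of \cite{CDS}.

\subsection{Measures and cut-off functions}

We write $\mathcal M(\Omega)$ and $\mathcal M_{\rm loc}(\Omega)$ for the finite
and the locally finite signed Radon measures on $\Omega$, and $\Leb{N}$ for
the Lebesgue measure. The support of a measure $\sigma$ is the smallest
relatively closed subset of $\Omega$ outside which $|\sigma|$ vanishes. The
notation $K\Subset\Omega$ means that $\overline K$ is a compact subset of
$\Omega$.

A \emph{cut-off sequence} for an open set $U\subset\R^N$ is a sequence
$(\zeta_k)\subset C_c^\infty(U)$ with $0\le\zeta_k\le1$ such that, for each
compact $K\subset U$, we have $\zeta_k=1$ near $K$ for all large $k$. In
particular $\zeta_k\to\chi_U$ at every point. One obtains such a sequence by
mollifying at scale $1/k$ the characteristic function of
$\{x:|x|<k,\ \dist(x,\R^N\setminus U)>2/k\}$.

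\subsection{Representatives and boundaries}

The density of a Borel set $E$ at $x$ is
$D(E;x):=\lim_{r\to0^+}\Leb{N}(E\cap B_r(x))/\Leb{N}(B_r(x))$, when the limit
exists. For $E\subset\Omega$ we put
\begin{gather*}
E^t:=\{x\in\Omega:D(E;x)=t\}\quad(t=0,1),\qquad
\partial^*E:=\Omega\setminus(E^0\cup E^1),\\
\partial^-E:=\{x\in\Omega:0<\Leb{N}(E\cap B_r(x))<\Leb{N}(B_r(x))
\text{ for every }r>0\}.
\end{gather*}
In \cite{CDS} these sets are taken in $\R^N$. This makes no difference, since
all the measures below live on $\Omega$. The sets $E^0$ and $E^1$ are Borel,
because the ratio defining the density is continuous in $(x,r)$.

For a Borel function $u\colon\Omega\to\R$, the approximate lower and upper
limits are
\[
u^-(x):=\sup\{t:D(\{u<t\};x)=0\},\qquad
u^+(x):=\inf\{t:D(\{u>t\};x)=0\}.
\]
The \emph{$\lambda$-representative} of $u$ is
$u^\lambda:=(1-\lambda)u^-+\lambda u^+$, except at the points where
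$u^-=-\infty$ and $u^+=+\infty$, at which
$u^\lambda:=(2\lambda-1)\cdot(+\infty)$. Here $0\cdot(\pm\infty)=0$. The
precise form of $u^\lambda$ will matter only for $u=\chi_E$.

\begin{lemma}\label{lem:chi}
For every Borel set $E\subset\Omega$,
\begin{equation}\label{eq:chi}
\chi_E^\lambda=\chi_{E^1}+\lambda\chi_{\partial^*E}\quad\text{in }\Omega.
\end{equation}
Moreover, $\Omega\setminus\partial^-E$ is open and $\chi_E^\lambda$ is locally
constant on it.
\end{lemma}

\begin{proof}
The only sublevel and superlevel sets of $\chi_E$ other than $\emptyset$ and
$\Omega$ are $\{\chi_E<t\}=\Omega\setminus E$ for $0<t\le1$ and
$\{\chi_E>t\}=E$ for $0\le t<1$. Hence $\chi_E^-=\chi_{E^1}$ and
$\chi_E^+=1-\chi_{E^0}$, which gives \eqref{eq:chi}. Each point of
$\Omega\setminus\partial^-E$ is the center of an open ball $B\subset\Omega$
with $\Leb{N}(B\cap E)=0$ or $\Leb{N}(B\setminus E)=0$. This ball does not
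meet $\partial^-E$, and it lies in $E^0$ or in $E^1$. So
$\chi_E^\lambda\equiv0$ or $\chi_E^\lambda\equiv1$ on $B$.
\end{proof}

\subsection{Divergence-measure fields and pairings}

An $\R^N$-valued Radon measure $\A$ on $\Omega$ belongs to
$\DM_{\rm loc}(\Omega)$ if there is $\Div\A\in\mathcal M_{\rm loc}(\Omega)$
such that $\int_\Omega\varphi\,d\Div\A=-\int_\Omega\nabla\varphi\cdot d\A$ for
all $\varphi\in C_c^\infty(\Omega)$.

\begin{definition}\label{def:pairing}
Let $\A\in\DM_{\rm loc}(\Omega)$. A Borel function $u$ belongs to
$BV^{\A,\lambda}(\Omega)$ if
$u^\lambda\in L^1(\Omega,|\A|)\cap L^1(\Omega,|\Div\A|)$ and there is a
measure $(\A,Du)_\lambda\in\mathcal M(\Omega)$, called the $\lambda$-pairing,
such that
\begin{equation}\label{eq:pairing}
\int_\Omega\varphi\,d(\A,Du)_\lambda+\int_\Omega\varphi\,u^\lambda\,d\Div\A
=-\int_\Omega u^\lambda\,\nabla\varphi\cdot d\A
\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
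\end{equation}
\end{definition}

Equation \eqref{eq:pairing} says that $u^\lambda\A$ lies in
$\DM_{\rm loc}(\Omega)$, with divergence $u^\lambda\Div\A+(\A,Du)_\lambda$.
Thus the definition may be applied a second time, to the field $u^\lambda\A$,
as is done in Theorem \ref{thm:intro}.

\section{Gauss-Green and integration by parts formulas}\label{s:GG}

\begin{theorem}\label{thm:main}
Consider $\A\in\DM_{\rm loc}(\Omega)$, Borel functions
$\lambda_1,\lambda_2\colon\Omega\to[0,1]$, a function
$u\in BV^{\A,\lambda_1}(\Omega)$ and a Borel set $E\subset\Omega$. Assume that
$\chi_E\in BV^{u^{\lambda_1}\A,\lambda_2}(\Omega)$ and that
$K:=\supp(\chi_E^{\lambda_2}u^{\lambda_1}|\A|)\Subset\Omega$. Then
\begin{equation}\label{eq:main}
\begin{split}
\int_{E^1}u^{\lambda_1}\,d\Div\A
&+\int_{\partial^*E}\lambda_2u^{\lambda_1}\,d\Div\A
+\int_{E^1}d(\A,Du)_{\lambda_1}
+\int_{\partial^*E}\lambda_2\,d(\A,Du)_{\lambda_1}\\
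&=-\int_{\partial^-E}d(u^{\lambda_1}\A,D\chi_E)_{\lambda_2}.
\end{split}
\end{equation}
In particular, the choices $\lambda_2\equiv0$ and $\lambda_2\equiv1$ give
Theorem \ref{thm:intro}.
\end{theorem}

\begin{proof}
Set $\F:=u^{\lambda_1}\A$, $w:=\chi_E^{\lambda_2}$, and consider the finite
measures
\[
\mu:=u^{\lambda_1}\Div\A+(\A,Du)_{\lambda_1},\qquad
\nu:=(\F,D\chi_E)_{\lambda_2}.
\]
The definition \eqref{eq:pairing} of the two pairings states that, for all
$\varphi\in C_c^\infty(\Omega)$,
\begin{align}
\int_\Omega\varphi\,d\mu&=-\int_\Omega\nabla\varphi\cdot d\F,\label{eq:one}\\
\int_\Omega\varphi\,d\nu+\int_\Omega w\varphi\,d\mu
&=-\int_\Omega w\,\nabla\varphi\cdot d\F.\label{eq:two}
\end{align}
Let $(\eta_k)$ and $(\psi_k)$ be cut-off sequences for $\Omega$ and for
$\Omega\setminus\partial^-E$, respectively. By Lemma \ref{lem:chi}, $w$ is
locally constant near $\supp(\psi_k)$. Therefore
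$w\psi_k\in C_c^\infty(\Omega)$, and $\nabla(w\psi_k)=w\nabla\psi_k$ at every
point of $\Omega$. Take $\varphi=w\psi_k$ in \eqref{eq:one} and
$\varphi=\eta_k-\psi_k$ in \eqref{eq:two}, and add:
\begin{equation}\label{eq:sum}
\int_\Omega w\eta_k\,d\mu+\int_\Omega(\eta_k-\psi_k)\,d\nu
=-\int_\Omega w\,\nabla\eta_k\cdot d\F.
\end{equation}
For large $k$ the right-hand side is zero, since $w\F$ is concentrated on $K$
and $\eta_k=1$ near $K$. On the left, $\eta_k\to1$ and
$\eta_k-\psi_k\to\chi_{\partial^-E}$ everywhere in $\Omega$, and these
functions are bounded by $1$. Dominated convergence yields
$\int_\Omega w\,d\mu=-\nu(\partial^-E)$, which is \eqref{eq:main} by
\eqref{eq:chi}.
\end{proof}

The passage to the limit needs only that $w\mu$ and $\nu$ be finite. Hence the
same lines prove the Gauss-Green formula \cite[Theorem 8.1]{CDS}, where $\A$
and $\Div\A$ are just locally finite.

\begin{corollary}\label{cor:GG}
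If $\A\in\DM_{\rm loc}(\Omega)$ and $E\Subset\Omega$ is a Borel set with
$\chi_E\in BV^{\A,\lambda}(\Omega)$, then
\[
\Div\A(E^1)+\int_{\partial^*E}\lambda\,d\Div\A
=-\int_{\partial^-E}d(\A,D\chi_E)_\lambda.
\]
\end{corollary}

\begin{proof}
Equations \eqref{eq:one} and \eqref{eq:two} hold with $\F=\A$, $\mu=\Div\A$,
$w=\chi_E^\lambda$ and $\nu=(\A,D\chi_E)_\lambda$. The measures $w\mu$ and
$\nu$ are finite by assumption, and $w=0$ outside the compact set
$K=\overline E$. We conclude as above.
\end{proof}

\begin{remark}\label{rem:byproducts}
The auxiliary results (b) and (c) of the Introduction are contained in the
computation. For $E=\Omega$ we have $w\equiv1$ and $\nu=0$, so the conclusion
is that $\Div\F(\Omega)=0$ if $\F$ has compact support. This is (b). On the
other hand, \eqref{eq:sum} remains true if $\eta_k$ is replaced by $0$ and
$\psi_k$ by any $\psi\in C_c^\infty(\Omega\setminus\partial^-E)$, even when
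$\nu$ is only the distribution defined by \eqref{eq:two}. It then says that
$\nu$ vanishes on $\psi$. This is (c).
\end{remark}

\begin{remark}\label{rem:support}
The hypothesis $K\Subset\Omega$ is used only on the right-hand side of
\eqref{eq:sum}. Without it, \eqref{eq:main} holds if and only if
$\int_\Omega w\,\nabla\eta_k\cdot d\F\to0$ for one, and then for every,
cut-off sequence for $\Omega$. In particular, the hypothesis can be dropped
when $\Omega=\R^N$. Indeed, if $\eta_k(x)=\eta(x/k)$ with
$\eta\in C_c^\infty(\R^N;[0,1])$ equal to $1$ on $B_1(0)$, the modulus of this
integral is at most $\|\nabla\eta\|_\infty|\F|(\R^N)/k$.
\end{remark}

The proof relies on the local constancy of $w$, which is available outside
$\partial^-E$ but may fail outside the smaller set $\partial^*E$. This
distinction is also needed in the statement.

\begin{example}
In $\Omega=\R^2$ take the cusp $E=\{0<x_1<1,\ |x_2|<x_1^2\}$ and $u\equiv1$.
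Let $\A$ be $(1,0)$ times the length measure on the segment from $p=(-1,0)$ to
$q=(\frac12,0)$. Then $\Div\A=\delta_p-\delta_q$ and $(\A,Du)_\lambda=0$. Since
$\Leb{2}(E\cap B_r(0))\le\frac23r^3$, the origin belongs to
$E^0\cap\partial^-E$. For any $\lambda$, on the segment we have
$\chi_E^\lambda=1$ where $x_1>0$ and $\chi_E^\lambda=0$ where $x_1\le0$. Thus
\eqref{eq:pairing} gives
\[
\int_{\R^2}\varphi\,d(\A,D\chi_E)_\lambda
=\varphi(q)-\int_0^{1/2}\partial_1\varphi(t,0)\,dt=\varphi(0,0),
\]
that is, $(\A,D\chi_E)_\lambda=\delta_0$. Both sides of \eqref{eq:main} equal
$-1$, whereas the right-hand side would be $0$ with $\partial^*E$ in place of
$\partial^-E$.
\end{example}

\end{document}
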